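\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\title{Dedekind sums in $K_2$, Sharifi's map and Mazur's Eisenstein ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix primes $N,p\geq 5$ with $N\equiv 1 \pmod p$. Lecouturier and Wang proved that Sharifi's map from the relative homology of $X_1(N)$ to the $K_2$ of $\Q(\zeta_N)$ is Eisenstein modulo norms. From this they obtained part of a conjectural description of $I\cdot H_+/I^2\cdot H_+$, where $I$ is Mazur's Eisenstein ideal. We give short proofs of both statements in their full conjectured form. The Eisenstein property, known in this form by work of Xu, is derived from the Steinberg relation and the projection formula for number fields. The description of $I\cdot H_+/I^2\cdot H_+$ is obtained by writing down a modular symbol on $X_0(N)$ and counting.
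\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix two primes $N,p\geq 5$ with $N\equiv 1\pmod p$, and write $q$ for the largest power of $p$ dividing $N-1$. Put $H=H_1(X_0(N),\Zp)$, and let $H_+$ be its part fixed by complex conjugation. In the Hecke algebra $\T$ of $H$, the Eisenstein ideal $I$ has generators $T_N-1$ and $T_\ell-\ell-1$, where $\ell\neq N$ is prime. We write $\{\alpha,\beta\}$ for the modular symbol joining two cusps, and we set
$$\xi([a])=\tfrac12\left(\{\infty,\tfrac aN\}+\{\infty,-\tfrac aN\}\right)\in H_+\qquad (a\in(\Z/N\Z)^\times).$$
We take from Mazur's theory only the following two facts.

\begin{thm}[Mazur {\cite[Proposition II.18.8, Theorem II.18.10]{Mazur}}]\label{thm:Mazur}
The group $H_+/I\cdot H_+$ has order $q$, and the $\T$-module $I/I^2$ is generated by one element.
\end{thm}

Let $\zeta$ be a root of unity of order $N$, let $F=\Q(\zeta)$, and let $\K=K_2(\Z[\zeta,\frac1{Np}])\otimes\Zp$. Steinberg symbols are written $\langle x,y\rangle$. The ring $\Lambda=\Zp[\Gal(F/\Q)]$, with augmentation ideal $J$, acts on $\K$. We always use the natural action: if $\sigma_d(\zeta)=\zeta^d$, then $\sigma_d\langle x,y\rangle=\langle\sigma_dx,\sigma_dy\rangle$.

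Denote by $C_\infty$ the fibre of $X_1(N)\to X_0(N)$ over $\infty$. Busuioc \cite{Busuioc} and Sharifi \cite{Sharifi} introduced the homomorphism
$$\varpi:H_1(X_1(N),C_\infty,\Zp)\longrightarrow\K,\qquad [u,v]\longmapsto\langle1-\zeta^u,1-\zeta^v\rangle .$$
Here $[u,v]$ is a Manin symbol twisted by the Atkin--Lehner involution; the construction is recalled in \S\ref{sec:X1}. On the plus part, $\varpi$ is the map called $\tilde\varpi$ by Lecouturier and Wang \cite{LW}.

\begin{thm}\label{thm:Eis}
We have $\varpi\circ(T_N-1)=0$, and $\varpi\circ(T_\ell-\ell\langle\ell\rangle-1)=0$ for every prime $\ell\neq N$.
\end{thm}

This is Sharifi's conjecture as stated in \cite[Conjecture 1.3]{LW}. The central result of that paper, \cite[Theorem 1.5]{LW}, is the same assertion in the quotient $\K/\nu\cdot\K$, where $\nu\in\Lambda$ is the norm element. Its purpose there is to study $I\cdot H_+/I^2\cdot H_+$. On that question we prove the following.

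\begin{thm}\label{thm:iso}
There is an isomorphism $\Phi:H_+/I^2\cdot H_+\xrightarrow{\sim}\K/J^2\cdot\K$ such that
\begin{equation}\label{eq:formula}
\Phi(\xi([a]))=\langle1-\zeta^a,1-\zeta\rangle-\tfrac12(\sigma_a-1)\langle1-\zeta^a,1-\zeta\rangle
\end{equation}
for all $a\in(\Z/N\Z)^\times$. It restricts to an isomorphism $I\cdot H_+/I^2\cdot H_+\xrightarrow{\sim}J\cdot\K/J^2\cdot\K$.
\end{thm}

\begin{cor}\label{cor:mod}
Let $s\geq1$, $\overline H_+=H_+/p^sH_+$ and $\overline\K=\K/p^s\K$. Then \eqref{eq:formula} induces an isomorphism $I\cdot\overline H_+/I^2\cdot\overline H_+\xrightarrow{\sim}J\cdot\overline\K/J^2\cdot\overline\K$.
\end{cor}

The last sentence of Theorem \ref{thm:iso} is \cite[Conjecture 1.2]{LW}, so it contains \cite[Theorems 1.4 and 1.6]{LW}. Corollary \ref{cor:mod} contains \cite[Theorem 1.7]{LW}. The normalization of $\sigma_a$ in \eqref{eq:formula} matters; see Remark \ref{rem:sign}.

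Theorem \ref{thm:Eis} is known, and was reached in several steps. Busuioc \cite{Busuioc} handled $T_2$ and $T_3$ by manipulating symbols. Fukaya and Kato \cite{FK} treated levels divisible by $p$ by means of Beilinson--Kato elements, and \cite{LW} adapts their method. Sharifi and Venkatesh \cite{SV} obtained the operators prime to the level on the absolute homology, from a cocycle built out of the motivic cohomology of $\mathbf G_m^2$. The remaining operators on the absolute homology were added in \cite{LW2}. Finally Xu \cite{Xu} proved the statement on the relative homology; see also Sharifi's account \cite{Survey}. Together with \cite[Theorem 1.4]{LW}, Xu's theorem implies \cite[Conjecture 1.2]{LW}. The contribution of the present paper is therefore in the proofs.

Xu's argument is the closest to ours. He constructs a modular symbol with values in a quotient of $K_2(\Q(\mathbf G_m^2))$, using pushforwards of $\langle1-z_1,1-z_2\rangle$ under isogenies. Its relations are proved with Bloch's cycle complex (with tame symbols in \cite{Survey}). It is then spread out to the motivic cohomology of open subsets of $\mathbf G_m^2$ and pulled back to a torsion point. We keep his idea that a non-unimodular symbol should correspond to a transfer, but we work in number fields throughout. We show that
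\begin{equation}\label{eq:closed}
\varpi\left(\{\infty,\tfrac c{aN}\}\right)=\Tr_{E_a/F}\langle1-z^c,1-z\rangle,\qquad E_a=F[z]/(z^a-\zeta).
\end{equation}
The point is that once two adjacent fractions are written over a common denominator, a single Steinberg relation compares their transfers. Given \eqref{eq:closed}, the Hecke relations come from the factorization of $1-X^\ell$. No function field, residue computation, motivic cohomology or specialization map enters the proof of Theorem \ref{thm:Eis}.

To pass to $X_0(N)$, Lecouturier and Wang use a control theorem for homology, the index of an Eisenstein ideal at an intermediate level, an extension of the winding homomorphism, and theorems of Greither--Popescu and Merel. We need none of these. We observe that the right side of \eqref{eq:formula} satisfies Manin's relations, so that $\Phi$ exists on all of $H_+$. Bijectivity then follows from Theorem \ref{thm:Mazur} and from standard results of Tate on Galois cohomology.

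\section{Dedekind sums in \texorpdfstring{$K_2$}{K2}}\label{sec:Dedekind}

The prime $p$ plays no role in this section, and $N\geq2$ may be any integer. Our notation is as follows.
\begin{itemize}
\item An \emph{algebra} is a finite product of finite field extensions of $F$. Its $K_2$, written additively, is the direct sum of the $K_2$ of its factors.
\item For $a\geq1$, $E_a$ is the algebra $F[z]/(z^a-\zeta)$.
\item $\Omega$ is the set of rational numbers whose denominator is not prime to $N$.
\end{itemize}

Steinberg symbols are bimultiplicative and antisymmetric, and they satisfy $\langle x,1-x\rangle=0$ and $\langle x,x\rangle=\langle x,-1\rangle$. If $A\subset B$ are algebras and $B$ is free over $A$, restriction of scalars defines the transfer $\Tr_{B/A}:K_2(B)\to K_2(A)$. It is transitive and compatible with ring isomorphisms, and $\Tr_{B/F}$ is the sum of the transfers from the factors of $B$. The projection formula states that $\Tr_{B/A}\langle x,y\rangle=\langle x,\Nm_{B/A}y\rangle$ for $x\in A^\times$ and $y\in B^\times$ \cite[\S14]{Milnor}. We use one case of it. If $B=A[y]/(y^k-w)$, where $w$ and $1-w$ are units of $A$, then
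\begin{equation}\label{eq:proj}
\Tr_{B/A}\langle x,1-y\rangle=\langle x,1-w\rangle\qquad(x\in A^\times).
\end{equation}

\begin{lem}\label{lem:Steinberg}
If $x$, $y$, $1-x$, $1-y$ and $1-xy$ are units of an algebra, then
$$\langle1-x^{-1},1-xy\rangle-\langle1-y,1-xy\rangle=\langle1-x,1-y\rangle .$$
\end{lem}

\begin{proof}
Put $u=(1-x^{-1})/(1-y)$, so that $1-xy=x(1-y)(1-u)$. Since $\langle u,1-u\rangle$ and $\langle1-x^{-1},x\rangle$ vanish, the left side equals
\[\langle u,x(1-y)\rangle=\langle1-x^{-1},1-y\rangle-\langle1-y,-x\rangle=\langle1-x,1-y\rangle .\qedhere\]
\end{proof}

\begin{defn}
Let $r\in\Omega$. Write $r=\frac c{aN}$ with integers $a\geq1$ and $c$, not necessarily coprime. We set
$$D(r)=\Tr_{E_a/F}\langle1-z^c,1-z\rangle\in K_2(F).$$
\end{defn}

In particular $D(\frac cN)=\langle1-\zeta^c,1-\zeta\rangle$.

\begin{lem}\label{lem:welldef}
The element $D(r)$ is well defined.
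\end{lem}

\begin{proof}
In a field factor of $E_a$, the element $z$ is a root of unity whose order $m$ satisfies $m/\gcd(m,a)=N$. So $z\neq1$. If $m$ divided $c$, the denominator of $r$ would divide $a/\gcd(m,a)$, which is prime to $N$. So $z^c\neq1$. Thus both entries of the symbol are units.

For $k\geq1$, the subalgebra $F[z^k]$ of $E_{ka}$ is a copy of $E_a$. By \eqref{eq:proj}, the transfer of $\langle1-z^{kc},1-z\rangle$ to this subalgebra is $\langle1-z^{kc},1-z^k\rangle$. Hence $(ka,kc)$ and $(a,c)$ give the same element. Any two pairs representing $r$ have a common multiple.
\end{proof}

The next two propositions are modelled on the two classical identities for Dedekind sums: the reciprocity law, and Dedekind's Hecke relation (for which see \cite{Knopp}).

\begin{prop}\label{prop:rec}
Let $a,b,c,d$ be integers with $a,b\geq1$, $ad-bc=1$, $N\nmid c$ and $N\nmid d$. Then
$$D\left(\frac c{aN}\right)-D\left(\frac d{bN}\right)=\langle1-\zeta^{-c},1-\zeta^d\rangle .$$
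\end{prop}

\begin{proof}
Both fractions lie in $\Omega$. Write them as $\frac{bc}{abN}$ and $\frac{ad}{abN}$. In $E_{ab}$, put $x=z^{-bc}$ and $y=z^{ad}$, so that $xy=z$. By Lemma \ref{lem:Steinberg}, the difference to be computed is
$$\Tr_{E_{ab}/F}\big(\langle1-x^{-1},1-z\rangle-\langle1-y,1-z\rangle\big)=\Tr_{E_{ab}/F}\langle1-x,1-y\rangle .$$
The elements $x$ and $y$ generate $E_{ab}$, and satisfy $x^a=\zeta^{-c}$ and $y^b=\zeta^d$. Comparing dimensions, we get
$$E_{ab}=F[x,y]/(x^a-\zeta^{-c},\,y^b-\zeta^d).$$
By \eqref{eq:proj}, the transfer of $\langle1-x,1-y\rangle$ to the subalgebra $F[x]$ is $\langle1-x,1-\zeta^d\rangle$. By \eqref{eq:proj} and antisymmetry, the transfer of the latter to $F$ is $\langle1-\zeta^{-c},1-\zeta^d\rangle$.
\end{proof}

\begin{prop}\label{prop:Hecke}
For $r\in\Omega$ and a prime $\ell$, we have
$$\sum_{j=0}^{\ell-1}D\left(\frac{r+j}\ell\right)-D(r)=
\begin{cases}0&\text{if }\ell\mid N,\\ \sigma_\ell^{-1}\big(\ell D(r)-D(\ell r)\big)&\text{if }\ell\nmid N.\end{cases}$$
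\end{prop}

\begin{proof}
All the arguments of $D$ lie in $\Omega$. Let $r=\frac c{aN}$, and write the fractions on the left with denominator $\ell aN$. In $E_{\ell a}$, the element $\omega=z^{aN}$ satisfies $\omega^\ell=1$. The left side is the transfer to $F$ of
$$S=\Big\langle\prod_{j=0}^{\ell-1}(1-\omega^jz^c),\,1-z\Big\rangle-\langle1-z^{\ell c},1-z\rangle\in K_2(E_{\ell a}).$$
In a field factor where $\omega\neq1$, the product equals $1-z^{\ell c}$, so $S$ vanishes there. If $\ell\mid N$, then $\omega=\zeta^{N/\ell}\neq1$ in every factor, and we are done.

Suppose that $\ell\nmid N$. The equations $(z^a)^\ell=\zeta$ and $(z^a)^N=1$ together are equivalent to $z^a=\sigma_\ell^{-1}\zeta$. So the product of the factors where $\omega=1$ is $E'=F[z]/(z^a-\sigma_\ell^{-1}\zeta)$. The component of $S$ in $K_2(E')$ is
$$\ell\,\langle1-z^c,1-z\rangle-\langle1-z^{\ell c},1-z\rangle .$$
Since $\sigma_\ell^{-1}$ extends to a ring isomorphism $E_a\to E'$ sending $z$ to $z$, the transfer of this component is $\sigma_\ell^{-1}(\ell D(r)-D(\ell r))$.
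\end{proof}

\section{The Eisenstein property on \texorpdfstring{$X_1(N)$}{X1(N)}}\label{sec:X1}

We return to the hypotheses of the introduction, and prove \eqref{eq:closed} and Theorem \ref{thm:Eis}. We use the following standard facts on modular symbols \cite{Manin}.
\begin{itemize}
\item For $(u,v)\in(\Z/N\Z)^2\setminus\{(0,0)\}$, choose $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $(c,d)\equiv(u,v)$, and put $[u,v]=\{\frac{-d}{bN},\frac{-c}{aN}\}$. These symbols generate $H_1(X_1(N),\mathrm{cusps},\Zp)$, with defining relations
$$[u,v]=[-u,-v]=-[v,-u],\qquad [u,v]=[u,u+v]+[u+v,v].$$
For $X_0(N)$ one adds the relations $[du,dv]=[u,v]$, where $d\in(\Z/N\Z)^\times$.
\item Complex conjugation sends $[u,v]$ to $[-u,v]$, and $\langle d\rangle[u,v]=[d^{-1}u,d^{-1}v]$.
\item The symbols $\{\infty,r\}$ with $r\in\Omega$ generate the submodule $H_1(X_1(N),C_\infty,\Zp)$. On $X_0(N)$ they generate $H$.
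\item For a prime $\ell$ we have
\begin{equation}\label{eq:T}
T_\ell\{\infty,r\}=\sum_{j=0}^{\ell-1}\Big\{\infty,\frac{r+j}\ell\Big\}+\langle\ell\rangle\{\infty,\ell r\},
\end{equation}
where the last term is omitted if $\ell=N$.
\end{itemize}

\begin{lem}\label{lem:Manin}
Let $M$ be a $\Zp$-module, and let $f:((\Z/N\Z)^\times)^2\to M$ satisfy
\begin{equation}\label{eq:rel}
f(-u,v)=f(u,v)=-f(v,u),\qquad f(u,v)=f(u,u+v)+f(u+v,v)\quad\text{if }u+v\neq0 .
\end{equation}
Set $f(u,v)=0$ when $uv=0$. Then $[u,v]\mapsto f(u,v)$ defines a homomorphism on $H_1(X_1(N),\mathrm{cusps},\Zp)$, invariant under complex conjugation. If $f(du,dv)=f(u,v)$ for all $d\in(\Z/N\Z)^\times$, the same holds for $X_0(N)$.
\end{lem}

\begin{proof}
The function $f$ is antisymmetric and even in each variable. This gives the two-term relations, and also $f(u,\pm u)=0$ since $p$ is odd. Hence, when one of $u$, $v$, $u+v$ is zero, every term of the three-term relation vanishes.
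\end{proof}

Let $e(u,v)=\langle1-\zeta^u,1-\zeta^v\rangle\in\K$. The difference $e(-u,v)-e(u,v)=\langle-\zeta^{-u},1-\zeta^v\rangle$ is killed by $2N$, so it is zero. Lemma \ref{lem:Steinberg} with $x=\zeta^u$ and $y=\zeta^v$ now shows that $e$ satisfies \eqref{eq:rel}. As in \cite{Busuioc,Sharifi}, this defines $\varpi$, and we have
\begin{equation}\label{eq:diamond}
\varpi\circ\langle d\rangle=\sigma_d^{-1}\circ\varpi .
\end{equation}
By the localization sequence and the vanishing of $K_2$ of finite fields, $\K$ embeds in $K_2(F)\otimes\Zp$. From now on we view $D(r)$ in the latter group.

\begin{prop}\label{prop:chain}
Let $r=\frac c{aN}\in\Omega$, with $a\geq1$ and $\gcd(a,c)=1$. There are integers $c_0=1,c_1,\dots,c_n=c$, none divisible by $N$, such that for suitable signs
$$\{\infty,r\}=\sum_{i=1}^n[\pm c_i,c_{i-1}]\qquad\text{and}\qquad D(r)=\sum_{i=1}^ne(c_i,c_{i-1}).$$
In particular $D(r)\in\K$ and $\varpi(\{\infty,r\})=D(r)$.
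\end{prop}

\begin{proof}
The hypotheses force $N\nmid c$. We use induction on $a$. If $a=1$, then $\{\infty,r\}=[-c,1]$ and $D(r)=e(c,1)$.

Let $a\geq2$. Choose $b,d$ with $0<b<a$ and $ad-bc=1$. If $N\mid d$, replace $(b,d)$ by $(a-b,c-d)$. We now have $0<b<a$, $N\nmid d$ and $ad-bc=\pm1$. Put $r'=\frac d{bN}\in\Omega$. Then $\{r',r\}=[\mp c,d]$. If the sign of $ad-bc$ is $+$, Proposition \ref{prop:rec} gives $D(r)-D(r')=e(-c,d)$. If it is $-$, the same proposition gives $D(r')-D(r)=e(-d,c)$. In both cases $D(r)-D(r')=e(c,d)$. It remains to append $c$ to a sequence for $r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Eis}]
It is enough to evaluate on $x=\{\infty,r\}$ with $r\in\Omega$. Let $\ell\neq N$. By \eqref{eq:T}, \eqref{eq:diamond} and Propositions \ref{prop:chain} and \ref{prop:Hecke},
$$\varpi(T_\ell x)=\sum_{j=0}^{\ell-1}D\left(\frac{r+j}\ell\right)+\sigma_\ell^{-1}D(\ell r)=D(r)+\ell\sigma_\ell^{-1}D(r)=\varpi(x+\ell\langle\ell\rangle x).$$
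In the same way, $\varpi(T_Nx)=\sum_{j=0}^{N-1}D(\frac{r+j}N)=D(r)=\varpi(x)$.
\end{proof}

\begin{rem}
The argument applies at any level $N\geq4$, with coefficients in $\Z[\frac12]$. One replaces $C_\infty$ by the set of cusps not above $0\in X_0(N)$, and $\K$ by the coinvariants of complex conjugation on $K_2(\Z[\zeta,\frac1N])\otimes\Z[\frac12]$. The function $e$ is defined on pairs of non-zero residues generating $\Z/N\Z$. It is still even in each variable, because conjugation changes the sign of $\langle-\zeta^{-u},1-\zeta^v\rangle$ up to $2$-torsion. This recovers the Eisenstein property at arbitrary level \cite[Theorem 1]{Survey}.
\end{rem}

\section{A modular symbol on \texorpdfstring{$X_0(N)$}{X0(N)}}\label{sec:X0}

We add the following notation.
\begin{itemize}
\item $g$ is a generator of $(\Z/N\Z)^\times$, and $\log:(\Z/N\Z)^\times\to\Z/q\Z$ is the homomorphism with $\log g=1$. Since $q$ is odd, $\log(-1)=0$.
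\item $\delta:\K\to\Z/q\Z$ is the logarithm of the tame symbol at the prime $(1-\zeta)$, normalized so that $\delta(e(u,v))=\log u-\log v$.
\item $\kappa$ is the class of $(\sigma_g-1)\,e(g,1)$ in $J\cdot\K/J^2\cdot\K$.
\end{itemize}

The first assertion of the next lemma is proved as in \cite[Proposition 5.2]{LW}. The second replaces the use made there of the theorem of Greither and Popescu.

\begin{lem}\label{lem:K}
The map $\delta$ induces an isomorphism $\K/J\cdot\K\xrightarrow{\sim}\Z/q\Z$. The group $\K/J^2\cdot\K$ has order $q^2$.
\end{lem}

\begin{proof}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. For a finitely generated $\Lambda$-module $M$, let $h^i(M)$ be the continuous cohomology group $H^i(G,M(2))$; it is finitely generated over $\Zp$. We use three classical results.
\begin{enumerate}
\item[(a)] For a number field $L$ there is a natural isomorphism $K_2(\mathcal O_L[\frac1{Np}])\otimes\Zp\simeq H^2(\mathcal O_L[\frac1{Np}],\Zp(2))$ (\cite{Tate}; see also \cite[Theorem VI.8.2]{Weibel}).
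\item[(b)] The group $G$ has $p$-cohomological dimension at most $2$ \cite[(8.3.18)]{NSW}. So $h^2$ is right exact.
\item[(c)] For a finite $G$-module $A$ of $p$-power order on which complex conjugation acts trivially, $\#H^1(G,A)=\#H^0(G,A)\cdot\#H^2(G,A)$. This is a case of Tate's Euler characteristic formula \cite[(8.7.4)]{NSW}.
\end{enumerate}
By (a) and Shapiro's lemma, $h^2(\Lambda)\simeq\K$. This identification is $\Lambda$-linear up to the involution $\sigma\mapsto\sigma^{-1}$, which preserves $J$. By (b), we get $h^2(\Lambda/J^i)\simeq\K/J^i\cdot\K$. Since $K_2(\Z[\frac1{Np}])\simeq\Z/2\Z\times\mathbf F_N^\times\times\Fp^\times$ \cite[\S11]{Milnor}, it follows that
$$\K/J\cdot\K\simeq h^2(\Zp)\simeq\Z/q\Z .$$
The map $\delta$ is surjective, and it is Galois invariant because $N$ is totally ramified in $F$. This proves the first assertion.

We have $h^0(\Fp)=0$ because $p\geq5$, and $h^2(\Fp)=h^2(\Zp)/p$ has order $p$. By (c), $h^1(\Fp)$ has order $p$. The exact sequence
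$$0\to h^1(\Zp)/p\to h^1(\Fp)\to h^2(\Zp)[p]\to0$$
then gives $h^1(\Zp)=0$. Therefore the sequence
$$0\to h^2(J/J^2)\to h^2(\Lambda/J^2)\to h^2(\Zp)\to0$$
is exact. As $J/J^2\simeq\Z/q\Z$ with trivial action, both outer terms have order $q$.
\end{proof}

Modulo $J^2\cdot\K$, the element $(\sigma_d-1)k$ is a homomorphism in each of $d\in(\Z/N\Z)^\times$ and $k\in\K/J\cdot\K$. Lemma \ref{lem:K} thus gives $q\kappa=0$ and
\begin{equation}\label{eq:kappa}
(\sigma_d-1)\,k=\log(d)\,\delta(k)\,\kappa\qquad(k\in\K/J^2\cdot\K).
\end{equation}
In particular $\kappa$ generates $J\cdot\K/J^2\cdot\K$.

\begin{prop}\label{prop:Phi}
There is a homomorphism $\Phi:H\to\K/J^2\cdot\K$ satisfying \eqref{eq:formula} and such that, for every $r\in\Omega$ with numerator $c$,
\begin{equation}\label{eq:Phi}
\Phi(\{\infty,r\})=D(r)-\tfrac12(\log c)^2\kappa .
\end{equation}
\end{prop}

\begin{proof}
For $u,v\in(\Z/N\Z)^\times$, put
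$$f(u,v)=e(u,v)-\tfrac12\big((\log u)^2-(\log v)^2\big)\kappa\in\K/J^2\cdot\K .$$
Each of the two terms satisfies \eqref{eq:rel}. When $(u,v)$ is replaced by $(du,dv)$, the element $e(u,v)$ increases by $\log(d)(\log u-\log v)\kappa$, by \eqref{eq:kappa}. The term subtracted from it increases by the same amount. So $f(du,dv)=f(u,v)$, and Lemma \ref{lem:Manin} defines $\Phi$. Formula \eqref{eq:Phi} follows from Proposition \ref{prop:chain}, as the logarithmic terms telescope. Finally $\Phi(\xi([a]))=f(a,1)$, which is \eqref{eq:formula} by \eqref{eq:kappa}.
\end{proof}

\begin{prop}\label{prop:PhiHecke}
For $x\in H$ and a prime $\ell\neq N$, we have
$$\Phi((T_N-1)x)=0,\qquad\Phi((T_\ell-\ell-1)x)=(1-\ell)(\sigma_\ell-1)\Phi(x).$$
\end{prop}

\begin{proof}
By Proposition \ref{prop:chain}, $H$ is generated by the symbols $[u,v]=[uv^{-1},1]$ with $uv\neq0$. So we may take $x=\{\infty,r\}$ with $r=\frac cN$. We apply \eqref{eq:Phi} to each term of \eqref{eq:T}, where now $\langle\ell\rangle=1$.

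The $N$ fractions $\frac{r+j}N$ have numerators congruent to $c$ modulo $N$. By Proposition \ref{prop:Hecke}, $\Phi(T_Nx)=D(r)-\frac N2(\log c)^2\kappa$. This is $\Phi(x)$, since $N\equiv1\pmod q$.

Now consider the $\ell+1$ fractions $\frac{r+j}\ell=\frac{c+jN}{\ell N}$ and $\ell r$. Exactly one of the integers $c+jN$ is divisible by $\ell$. So the numerators are congruent modulo $N$ to $c$ (with multiplicity $\ell-1$), $c\ell^{-1}$ and $c\ell$. The terms subtracted in \eqref{eq:Phi} therefore add up to
$$\tfrac{\ell+1}2(\log c)^2\kappa+(\log\ell)^2\kappa .$$
We have $\delta(D(r))=\log c$ and $\delta(D(\ell r))=\log\ell+\log c$. By Proposition \ref{prop:Hecke} and \eqref{eq:kappa}, the values of $D$ add up to
$$(1+\ell\sigma_\ell^{-1})D(r)+(1-\sigma_\ell^{-1})D(\ell r)=(\ell+1)D(r)+(1-\ell)\log(\ell)\log(c)\,\kappa+(\log\ell)^2\kappa .$$
Subtracting, we find $\Phi(T_\ell x)=(\ell+1)\Phi(x)+(1-\ell)\log(\ell)\log(c)\,\kappa$. Since $\delta(\Phi(x))=\log c$, the result follows from \eqref{eq:kappa}.
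\end{proof}

\section{Proof of Theorem \ref{thm:iso} and Corollary \ref{cor:mod}}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Proposition \ref{prop:PhiHecke}, we have $\Phi(I\cdot M)\subset J\cdot\Phi(M)$ for every $\T$-submodule $M$ of $H$. Hence $\Phi$ maps $I\cdot H_+$ into $J\cdot\K/J^2\cdot\K$, and kills $I^2\cdot H_+$.

By Dirichlet's theorem there is a prime $\ell$ with $\ell\equiv g\pmod N$ and $\ell\equiv2\pmod p$. We have
$$\delta(\Phi(\xi([g])))=1,\qquad\Phi\big((T_\ell-\ell-1)\,\xi([g])\big)=(1-\ell)\kappa .$$
The second equality shows that $\Phi(I\cdot H_+)=J\cdot\K/J^2\cdot\K$. The first then shows that $\Phi:H_+/I^2\cdot H_+\to\K/J^2\cdot\K$ is surjective.

By Theorem \ref{thm:Mazur}, multiplication by a generator of $I/I^2$ maps the group $H_+/I\cdot H_+$, of order $q$, onto $I\cdot H_+/I^2\cdot H_+$. So $H_+/I^2\cdot H_+$ has order at most $q^2$. By Lemma \ref{lem:K}, $\K/J^2\cdot\K$ has order $q^2$. Thus $\Phi$ is bijective.
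\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mod}]
Reducing $\Phi$ modulo $p^s$ gives an isomorphism $\overline H_+/I^2\cdot\overline H_+\xrightarrow{\sim}\overline\K/J^2\cdot\overline\K$. It carries the image of $I\cdot H_+$ onto the image of $J\cdot\K$.
\end{proof}

\begin{rem}\label{rem:sign}
The introduction of \cite{LW} lets $\Lambda$ act on $\K$ through the inverse of the natural action. This changes neither $J^i\cdot\K$ nor $\nu\cdot\K$. However, the formula in \cite[Conjecture 1.2 and Theorem 1.7]{LW} must be read with the natural action, which is the one used to derive it at the end of \cite[\S5]{LW}. Indeed, with $\sigma_a^{-1}$ in place of $\sigma_a$, the right side of \eqref{eq:formula} becomes $f(a,1)+(\log a)^2\kappa$. It would then send $\xi([g])+\xi([g^{-1}])=0$ to $2\kappa\neq0$.
\end{rem}

\end{document}
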